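\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Berk}{\mathbf{P}^1_K}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\title{A Square-Root Law for the Number of Components of the\\
Fixed Locus of an Iterated Self-Map of the Berkovich Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faber and Patra proved that, in residue characteristic $p>0$, the Berkovich
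fixed locus of a rational function of degree $d$ has at most
$d+\lfloor d/p\rfloor+1$ components. For the $n$-th iterate this allows about
$d^n+d^n/p$ components. We prove the bound $d^n+O(d^n/\sqrt n)$ for every
rational function of degree $d\ge2$. The number of components with no classical
point has exact order $d^n/\sqrt n$ if the Lyapunov exponent vanishes and there
is an inseparable periodic point, and it is exponentially smaller than $d^n$
otherwise. The first alternative occurs in degree $d$ precisely when $0<p<d$.
Polynomial examples show that the bound is sharp and that its constant must
depend on the map.
\end{abstract}

\section{Introduction}

Fix a complete, algebraically closed, nontrivially valued nonarchimedean field
$K$ of residue characteristic $p\ge0$, and let $f\in K(z)$ have degree $d\ge2$.
Denote by $N(f)$ the number of connected components of the fixed locus $\Fix(f)$
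in the Berkovich line $\Berk$. A component is \textbf{hyperbolic} if it contains
no classical point, and $h(f)$ denotes the number of hyperbolic components.
There are at most $d+1$ classical fixed points, so
\begin{equation}\label{eq:Nh}
  N(f)\le d+1+h(f).
\end{equation}
Faber and Patra showed that $h(f)=0$ if $p=0$ or $p>d$ \cite[Thm.~B]{FP1}. For
$0<p\le d$ they showed that $h(f)\le d/p$, whence
\begin{equation}\label{eq:FP}
  N(f)\le d+\lfloor d/p\rfloor+1
\end{equation}
\cite[Thm.~D]{FP2}. They also attained \eqref{eq:FP} in every such degree, so it
cannot be lowered as a function of the degree alone.

To count periodic points, one applies \eqref{eq:FP} to the iterates $f^n$. This
leaves room for a fixed proportion $1/p$ of extra components at every period. We
show that this never happens, and we find the correct replacement for the term
$d^n/p$. The argument has three steps:
\begin{enumerate}
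\item Construct $d$ continuous inverse branches of $f$ on all of $\Berk$, and use
  them to label hyperbolic components by words (Section~\ref{sec:branches}).
\item Cut almost every word into independent blocks. Along a backward orbit,
  the distance to the Gauss point then performs a random walk, which is pushed
  outward where $f$ is inseparable (Section~\ref{sec:loops}).
\item Count the closed paths of this walk, using the fact that each push at
  least doubles the number of words that label the same point
  (Section~\ref{sec:bound}).
\end{enumerate}

\subsection{Results}

Our main bound requires no hypothesis on $f$ or on the characteristic of $K$.

\begin{theoremA}
Let $f\in K(z)$ have degree $d\ge2$. There is a constant $C=C(f)$ such that
\[
  N(f^n)\le d^n+C\,\frac{d^n}{\sqrt n}\qquad(n\ge1).
\]
\end{theoremA}

Theorem~A comes from a dichotomy. Let $\mu$ be the canonical measure of $f$, let
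$\|f'\|$ be the spherical derivative, and let
$\chi(f)=\int\log\|f'\|\,d\mu\in[-\infty,\infty)$ be the Lyapunov exponent. A
type~II fixed point of $f^n$ is \textbf{inseparable} if the reduction of $f^n$ at
that point is inseparable.

\begin{definition}
The map $f$ is \textbf{marginal} if $\chi(f)=0$ and $f$ has an inseparable
periodic point.
\end{definition}

\begin{theoremB}
Let $f\in K(z)$ have degree $d\ge2$.
\begin{enumerate}
\item If $f$ is marginal, there are $c,C>0$ such that, for all large $n$,
\[
  c\,\frac{d^n}{\sqrt n}\le h(f^n)\le C\,\frac{d^n}{\sqrt n}.
\]
\item If $f$ is not marginal, then $h(f^n)=O(\theta^nd^n)$ for some $\theta<1$.
\end{enumerate}
\end{theoremB}

The next theorem identifies the degrees in which Theorem~A is sharp. It also
disproves the natural strengthening in which $C$ depends only on $K$ and $d$.

\begin{theoremC}
Let $d\ge2$.
\begin{enumerate}
\item If $p=0$ or $p\ge d$, then no map of degree $d$ is marginal.
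\item If $0<p<d$, there are a marginal polynomial $f\in K[z]$ of degree $d$ and
  $c>0$ such that $N(f^n)\ge d^n+c\,d^n/\sqrt n$ for all large $n$.
\item If $p>0$ and $d=p+1$, then for each $n\ge d^3$ there is a polynomial
  $f\in K[z]$ of degree $d$, depending on $n$, with
  $N(f^n)\ge(1+4^{-d^3})\,d^n$.
\end{enumerate}
\end{theoremC}

Apart from \eqref{eq:FP}, the closest earlier result is due to Bottiglione.
Combining his count of non-attracting components with a theorem of Favre and
Rivera-Letelier \cite[Thm.~B]{FRL2}, he proved that $f^n$ has $o(d^n)$ repelling
type~II fixed points when $\chi(f)>0$ \cite[Thm.~E]{Bot}. This gives
$h(f^n)=o(d^n)$ in that case, without a rate. For maps with potential good
reduction, Patra's bound \cite{Pat} gives $N(f^n)\le d^n+2$. Neither result
applies to a marginal map. Rivera-Letelier \cite{RL} used a homoclinic argument
to produce infinitely many inseparable cycles, and our
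Lemma~\ref{lem:homoclinic} is a variant of his idea.

Several of our tools also have precedents. The function $\delta_f$ below is the
different of \cite{CTT} in additive form, and its relation to the Lyapunov
exponent is exploited in \cite{FRL2}. Coding by inverse branches is modeled on
the coding trees of complex dynamics \cite{PUZ}. The renewal, local limit and
ballot arguments are adaptations of classical ones in probability.

\subsection{Notation and conventions}

We follow \cite{BR}. Put $\HH=\Berk\smallsetminus\mathbb P^1(K)$, with path metric
$\rho$. We freely use the properties of the local degree $\deg_f(x)$ and the
directional multiplicity $m_f(\vec v)$ in \cite[Ch.~9]{BR}. The Julia set $J$ is
the support of $\mu$. It contains all repelling periodic points, and those in
$\HH$ have type~II \cite[Ch.~10]{BR}. The iterated preimages of any point of
$\HH$, counted with local degree, equidistribute to $\mu$ \cite[Thm.~A]{FRL1}.
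From \cite[Lem.~2.4, Thm.~A]{FP1} we need two facts: attracting and repelling
classical fixed points are isolated in the fixed locus, and every hyperbolic
component contains a repelling type~II point.

Let $o$ be the Gauss point, and put $t(x)=\rho(o,x)$ and $\varphi=\log\|f'\|$. The
function $\varphi$ is bounded above. For $f$ separable and $x\in\HH$, define
\begin{equation}\label{eq:delta}
  \delta_f(x)=t(x)-t(f(x))-\varphi(x)
  =\log\frac{\diam f(x)}{|f'|_x\,\diam x}.
\end{equation}
Both $\varphi$ and $\delta_f$ are then Lipschitz for $\rho$. We have
$\delta_{f\circ g}=\delta_f\circ g+\delta_g$, and $\delta$ vanishes for M\"obius
maps. At a type~II point we may therefore normalize so that $x=f(x)=o$. This shows
that $\delta_f(x)\ge0$, with strict inequality exactly when the reduction is
inseparable. Type~II points are dense and the ramification locus is closed, so
on all of $\HH$
\begin{equation}\label{eq:deltapos}
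  \delta_f\ge0,\qquad\text{and}\qquad \delta_f(x)>0\ \Longrightarrow\ \deg_f(x)\ge2.
\end{equation}
Every direction at an inseparable fixed point is expanded, so such a point is a
hyperbolic component by itself.

The constants $c,C>0$ and $\theta\in(0,1)$ may depend on $f$ and may change from
line to line. A \textbf{word} $w$ is a finite string in the letters $1,\dots,d$,
and $|w|$ is its length. The \textbf{weight} of a set of words is
$\sum d^{-|w|}$.

\section{Inverse branches}\label{sec:branches}

Since $\Berk$ is a tree, there is no monodromy to obstruct global branches.

\begin{lemma}\label{lem:branches}
There are continuous maps $g_1,\dots,g_d:\Berk\to\Berk$ such that
$f\circ g_i=\mathrm{id}$ and
\[
  \#\{i: g_i(f(x))=x\}=\deg_f(x)\qquad(x\in\Berk).
\]
Each $g_i$ is a topological embedding and is $1$-Lipschitz on $\HH$.
\end{lemma}

\begin{proof}
By \cite[Ch.~9]{BR} and compactness, any arc can be divided into finitely many
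subarcs $I$ with the following property. The set $f^{-1}(I)$ is a finite union of
arcs, disjoint except at their ends, each mapped homeomorphically onto $I$. On the
interior of each lift the local degree is constant, and $f$ multiplies lengths
by it. The degrees of the lifts ending at a point $x$ add up to $\deg_f(x)$.
Hence a labeling of one fiber by $1,\dots,d$, in which $x$ receives $\deg_f(x)$
labels, can be continued along any arc. A continuation over an initial interval
of an arc likewise extends to the whole arc.

Apply Zorn's lemma to labelings over connected sets that are continuous on each
arc. By the preceding paragraph, a maximal one is defined on $\Berk$. This gives
injective maps $g_i$ that carry arcs to arcs and do not increase length.

To prove continuity, let $B$ be an open disk with boundary point $\zeta$. If
$\zeta$ is not in the image of $g_i$, then $g_i^{-1}(B)$ is empty or all of $\Berk$.
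Otherwise it is a union of components of $\Berk\smallsetminus\{f(\zeta)\}$. In
both cases it is open, and open disks generate the topology.
\end{proof}

For $w=i_1\cdots i_n$, put $g_w=g_{i_1}\circ\dots\circ g_{i_n}$. These maps are
inverse branches of $f^n$ with the same properties, and
\begin{equation}\label{eq:step}
  t(g_w(x))\le t(x)+C|w|.
\end{equation}
The fixed points of $g_w$ in $\HH$ form a connected set, because $g_w$ is
$1$-Lipschitz. Choose a repelling type~II point $x_X$ in each hyperbolic
component $X$ of $\Fix(f^n)$. Each $g_w$ with $|w|=n$ fixes at most one of these
points, and
\begin{equation}\label{eq:count}
  h(f^n)=\sum_{|w|=n}\ \sum_{X:\ g_w(x_X)=x_X}\frac1{\deg_{f^n}(x_X)}.
\end{equation}

Let $T$ be the smallest closed connected set containing $J$, and put $T_w=g_w(T)$.
The set $g_i^{-1}(T)$ is closed and connected and contains $J$, so
$g_i(T)\subset T$. Thus $T_{wv}\subset T_w$. An open disk that meets $T$ also
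meets $J$, since its complement is closed and connected.

We first dispose of the degenerate cases. Maps whose Julia set lies in an arc are
studied much more closely in \cite{FRL2}.

\begin{lemma}\label{lem:degenerate}
If $f$ is inseparable, or if $J$ lies in an arc, then $f$ is not marginal and
$h(f^n)\le(d-1)^n$.
\end{lemma}

\begin{proof}
If $f$ is inseparable, then $\chi(f)=-\infty$ and $\deg_{f^n}\ge p^n$ everywhere.
So \eqref{eq:count} gives $h(f^n)\le(d/p)^n$.

Let $f$ be separable and let $J$ lie in an arc. A classical point of $J$ would
have infinitely many classical iterated preimages, so $T$ is a point or an arc of
finite length in $\HH$. Integrating \eqref{eq:delta} gives
$\chi(f)=-\int\delta_f\,d\mu$. This is negative if there is an inseparable cycle,
so $f$ is not marginal.

Each $x_X$ lies in $T$, so it remains to show that two of the maps $g_i|_T$
coincide. We may assume that $T$ is an arc. Let $y$ be an interior point and let
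$f(x)=y$. Since $f^{-1}(T)\subset T$, each of the two directions along $T$ at $y$
has exactly one preimage direction at $x$. So two branches that agree at an
interior point agree near it in $T$, and hence on all of $T$. If the $g_i|_T$
were distinct, $f$ would be unramified over the interior of $T$. Each $g_i$
would then be an isometry of $T$, and all of them would fix the midpoint. This
is a contradiction.
\end{proof}

\noindent\textbf{Convention.} Until the end of Section~\ref{sec:bound}, the map
$f$ is separable and $J$ lies in no arc. We choose the coordinate so that
$o\in T$.

\begin{lemma}\label{lem:disks}
Every open disk $B$ that meets $J$ contains some $T_w$.
\end{lemma}

\begin{proof}
Suppose not. Choose an open disk $B'\subset B$ that meets $J$ and has its boundary
point in $B$. Let $I$ be the arc joining the boundary points of $B$ and $B'$. By
equidistribution, for large $n$ at least $c\,d^n$ words of length $n$ satisfy
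$g_w(o)\in B'$, and for these words $I\subset T_w$. Hence $f^n$ maps $I$
homeomorphically onto an arc of $T$, and $\deg_{f^n}\ge c\,d^n$ on $I$.

Let $\vec v$ be a direction along $I$ at an interior point. Let $\vec v_j$ be its
image under $f^j$, and let $B_j$ be the corresponding open disk. Then
$\prod_{j<n}m_f(\vec v_j)\ge c\,d^n$. So there is a $k$ such that
$m_f(\vec v_j)=d$, and therefore $f^{-1}(B_{j+1})=B_j$, for all $j\ge k$. It
follows that each set $f^{-n}(o)$ lies entirely inside or entirely outside $B_k$.
But $B_k$ meets $T$, and so does the open disk in the opposite direction along
$f^k(I)$. These two disjoint disks have positive measure, which contradicts
equidistribution.
\end{proof}

\begin{lemma}\label{lem:arcs}
For every arc $I$, the words $w$ of length $n$ with $T_w\cap I\ne\varnothing$
have weight at most $C\theta^n$. The constants do not depend on $I$.
\end{lemma}

\begin{proof}
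The tree $T$ has a branch point. By Lemma~\ref{lem:disks}, there are words
$v_1,v_2,v_3$ of a common length $k$ such that the sets $T_{v_i}$ lie in three
different directions at that point. Every arc misses one of them. For any word
$w$, the set $g_w^{-1}(I)$ is empty, a point or an arc, so $I$ misses some
$T_{wv_i}$. By induction, the weight in question is at most
$(1-d^{-k})^{\lfloor n/k\rfloor}$.
\end{proof}

\section{A random walk attached to a rational function}\label{sec:loops}

\subsection{Loops}

Let $\Gamma$ be the connected hull of $o$, of $f^{-1}(o)$, and of the classical
critical points. It is a finite union of arcs. Call an arc \textbf{descending}
if $t$ increases along it. A component $U$ of $\Berk\smallsetminus\Gamma$ is an
open disk, and neither $U$ nor $f(U)$ contains $o$. After coordinate changes on
source and target that fix $o$, the map $f|_U$ is a power series without critical
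points between subdisks of the open unit disk. Consequently:
\begin{equation}\label{eq:disk}
\parbox{0.84\textwidth}{$\varphi$ is constant on $U$, the map $f$ sends descending
arcs of $U$ to descending arcs, and $\deg_f$ is nonincreasing along them.}
\end{equation}

Call a word $w$ \textbf{clear} if $T_w\cap\Gamma=\varnothing$. In that case
$\varphi$ has a constant value $\varphi(T_w)$ on $T_w$, which is $O(|w|)$ by
\eqref{eq:step}. A word with a clear prefix is clear. By Lemma~\ref{lem:arcs},
the words of length $n$ that are not clear have weight at most $C\theta^n$.

Given a word $s$, let $b_n(s)$ be the weight of the words $u$ of length $n$ such
that $vs$ is clear for every nonempty suffix $v$ of $u$. This sequence decreases
exponentially fast to a limit $b(s)$. The average of $1-b(s)$ over the words of
length $k$ is at most $\sum_{j\ge1}C\theta^{k+j}$. We may therefore fix a word
$s$ with $b(s)>0$.

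\begin{definition}
A word $u$ is a \textbf{loop} if $s$ is a prefix of $us$, and $vs$ is clear for
every nonempty suffix $v$ of $u$. Summing over these suffixes, put
\[
  S(u)=\sum_v\varphi(T_{vs}).
\]
A nonempty loop is \textbf{prime} if it is not a product of two nonempty loops.
A word is \textbf{regular} if it is a cyclic rotation of a nonempty loop.
\end{definition}

Products of loops are loops, and $S$ is additive. Every loop $u$ satisfies
$g_u(T_s)\subset T_s$. Write $a_n$ for the weight of the primes of length $n$,
and $q_n$ for the weight of the loops of length $n$.

\begin{proposition}\label{prop:renewal}
\leavevmode
\begin{enumerate}
\item Every loop factors uniquely into primes. Regular words of length $n$
  correspond bijectively to triples consisting of a prime $u$, a position in $u$
  at which the word starts, and a loop of length $n-|u|$.
\item $q_n=q+O(\theta^n)$ for some $q>0$.
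\item The series $A(\xi)=\sum a_n\xi^n$ has radius of convergence greater
  than~$1$. The only zero of $1-A$ with $|\xi|\le1$ is $\xi=1$, and $A'(1)=1/q$.
\item The regular words of length $n$ have weight $1-O(\theta^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a bi-infinite concatenation of primes. Call a gap between two letters a
\emph{cut} if it is followed by $s$, and $vs$ is clear for every nonempty subword
$v$ ending at the gap. Each junction of two primes is a cut. The word between
two cuts is a loop, so there is no cut inside a prime. Thus the sequence of
letters determines the junctions. Applying this to periodic sequences
proves~(1).

A loop of length $n\ge|s|$ has the form $su'$, where $u'$ is counted by
$b_{n-|s|}(s)$. Conversely, such a word is a loop provided its $|s|$ longest
suffixes are clear. This proves (2), with $q=d^{-|s|}b(s)$.

By (1), $Q(\xi)=\sum q_n\xi^n$ equals $1/(1-A(\xi))$. Letting $\xi\uparrow1$ gives
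$A(1)=1$, so $|Q|\ge1/2$ on the open unit disk. By (2), $(1-\xi)Q(\xi)$ is
holomorphic near the closed unit disk and equals $q$ at $1$. It therefore has no
zero on that disk, and (3) follows. Finally, the weight in (4) is
$\sum_{k\le n}ka_kq_{n-k}=qA'(1)+O(\theta^n)$.
\end{proof}

The weights $d^{-|u|}$ thus form a probability distribution on the primes. We
write $\EE$ for its expectation, and $\ell$ and $S$ for the length and the
$S$-value of a random prime. The variable $\ell$ has an exponential tail.

\subsection{The distance to the Gauss point}

In positive characteristic $\delta_f$ can be unbounded. The next lemma controls
its sums along orbits.

\begin{lemma}\label{lem:deltabound}
For $x\in\HH$ and $n\ge1$, we have $\delta_{f^n}(x)\le C\,(t(f^n(x))+n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, there is a constant $C_1$ such that
$\eta=t\circ f-t+C_1\ge1$ on $\HH$. We claim that $-\varphi\le C\eta$. Outside a
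neighborhood of the critical points, $\varphi$ is bounded. Near a critical point,
move that point and its image to $0$ by coordinate changes that fix $o$. On a small
disk we have $|f|\le C|z|^2$ and $|f'|=c|z|^k$ for some $k$. The Schwarz lemma gives
$\diam f(x)\le C|z|_x\diam x$, so $\eta(x)\ge-\log|z|_x-C$. This proves the claim.
Hence $\delta_f\le C\eta$, and we sum this inequality along the orbit of $x$.
\end{proof}

For a loop $u$ of length $k\ge1$ and $x\in T_s\cap\HH$, put
$\Delta_u(x)=\delta_{f^k}(g_u(x))$. Say that $u$ is \textbf{ramified at $x$} if
$\deg_{f^k}(g_u(x))\ge2$. By \eqref{eq:deltapos}, this holds whenever
$\Delta_u(x)>0$. Summing \eqref{eq:delta} gives our basic identity:
\begin{equation}\label{eq:walk}
  t(g_u(x))=t(x)+S(u)+\Delta_u(x).
\end{equation}
Let $y_0$ be the point of $T_s$ nearest to $o$. By \eqref{eq:disk}, $g_u$ maps
descending arcs of $T_s$ to descending arcs, along which $\deg_{f^k}$ is
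nonincreasing.

\begin{lemma}\label{lem:depth}
There is a constant $C_0\ge1$ such that, for all $u$, $k$ and $x$ as above,
\[
  |S(u)|\le C_0k\qquad\text{and}\qquad0\le\Delta_u(x)\le C_0k,
\]
and such that $t(x)\le C_0k$ whenever $u$ is ramified at $x$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:deltabound} gives $\Delta_u(y_0)\le Ck$. Then \eqref{eq:step} and
\eqref{eq:walk} give $|S(u)|\le Ck$. The arc $[y_0,x]$ and its image under $g_u$
are descending, so \eqref{eq:walk} yields
\[
  0\le\Delta_u(x)=\Delta_u(y_0)+\rho(g_u(y_0),g_u(x))-\rho(y_0,x)\le\Delta_u(y_0).
\]
If $u$ is ramified at $x$, then it is ramified along all of $[y_0,x]$. In that
case $g_u$ at least halves the length of this arc, so
$\rho(y_0,x)\le2\Delta_u(y_0)$.
\end{proof}

\begin{lemma}\label{lem:drift}
We have $\chi(f)=q\,\EE[S]$.
\end{lemma}

\begin{proof}
The relation $f^*\mu=d\mu$ says that $\mu=d^{-1}\sum_i(g_i)_*\mu$. Hence the
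measures $d^{-n}\sum(g_w)_*\mu$, summed over the clear words of length $n$,
increase to $\mu$. As $\varphi$ is bounded above,
$d^{-n}\sum\varphi(T_w)\to\chi(f)$, with the same range of summation.

A regular word $w$ starts with a distinguished nonempty suffix $v$ of a prime, by
Proposition~\ref{prop:renewal}(1). Put $\Phi(w)=\varphi(T_{vs})$. Summing over the
regular words of length $n$, we find
\[
  d^{-n}\sum_w\Phi(w)=\sum_{u\text{ prime},\ |u|\le n}d^{-|u|}S(u)\,q_{n-|u|}
  \longrightarrow q\,\EE[S].
\]
Both $w$ and $vs$ are prefixes of $www\cdots$, so $\Phi(w)=\varphi(T_w)$ when $w$
is also clear. The two sums therefore differ by $O(n\theta^n)$.
\end{proof}

\subsection{The periodic point of a loop}

\begin{proposition}\label{prop:fixed}
Let $u$ be a loop of length $n\ge1$. Then $g_u$ fixes a point $x_u\in T_s$ that
is repelling for $f^n$ and has the following properties, where
$D(u)=\deg_{f^n}(x_u)$.
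\begin{enumerate}
\item If $S(u)>0$, then $x_u$ is classical and $g_u$ fixes no point of $\HH$.
\item If $S(u)=0$, then $x_u\in\HH$, and its component in $\Fix(f^n)$ is not
  hyperbolic.
\item If $S(u)<0$, then $x_u$ is inseparable, and so it is the only fixed point
  of $g_u$ in $\HH$. It is the boundary point of $D(u)$ open disks that omit $o$,
  each attracted under $f^n$ to a classical fixed point in that disk.
\end{enumerate}
\end{proposition}

\begin{proof}
The points $y_j=g_u^j(y_0)$ move monotonically away from $o$, so they converge to
a fixed point $x\in T_s$ of $g_u$. Suppose that $x$ is classical. Then
$t(y_j)\to\infty$, so $\Delta_u(y_j)=0$ for large $j$ by Lemma~\ref{lem:depth}, and
\eqref{eq:walk} forces $S(u)>0$. The multiplier at $x_u=x$ has absolute value
$\exp S(u)$. Since $g_u$ is $1$-Lipschitz and has an unbounded orbit, it fixes no
point of $\HH$.

Suppose instead that $x\in\HH$. Then $S(u)=-\Delta_u(x)\le0$. Let $x_u$ be the
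fixed point of $g_u$ on $[o,x]$ nearest to $o$. It lies in $T_{u^j}$ for all $j$,
hence in $T_s$, and its orbit avoids $\Gamma$. By \eqref{eq:disk}, $F=f^n$ fixes
the direction at $x_u$ toward $o$. It also maps the complementary closed disk into
itself, with $|F'|=\exp S(u)$ throughout that disk. If $D(u)$ were $1$, then $F$
and $g_u$ would fix an initial segment of $[x_u,o]$. So $x_u$ is repelling and has
type~II, and the reduction $\tilde F$ at $x_u$ is a polynomial of degree
$D(u)\ge2$.

Each root of $\tilde F(z)-z$ gives an invariant residue disk that contains a
classical fixed point. If $S(u)=0$, then $\tilde F'$ has no zero. So $F$ is an
isometry of such a residue disk, and it fixes the arc from the classical fixed
point to $x_u$. If $S(u)<0$, then $\tilde F'=0$. There are then $D(u)$ distinct
roots. On each of their residue disks $F$ has degree at least $2$, so the disk is
attracted to its fixed point.
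\end{proof}

If $w=v'v$ is a rotation of the loop $u=vv'$, put $S(w)=S(u)$, and put $D(w)=D(u)$
when $S(u)\ne0$. The map $f^{|v|}$ carries the fixed points of $g_u$ bijectively
to those of $g_w$. Moreover, $f$ acts on $\Fix(f^n)$ as a homeomorphism that
preserves types and $\deg_{f^n}$. So \eqref{eq:count} and
Propositions~\ref{prop:renewal} and~\ref{prop:fixed} give
\begin{equation}\label{eq:upper}
  h(f^n)\le\sum_{\substack{w\text{ regular},\ |w|=n\\ S(w)<0}}\frac1{D(w)}
  +O(\theta^nd^n).
\end{equation}
A disk in case (3) contains no other fixed point, so different inseparable points
give different attracting points. Since exactly $D(w)$ words label the periodic
point of $w$, we also obtain
\begin{equation}\label{eq:lower}
  N(f^n)\ge h(f^n)+\#\{w\text{ regular}: |w|=n,\ S(w)\ne0\}.
\end{equation}

The orbit of an arbitrary inseparable point may meet $\Gamma$. We can nevertheless
shadow it by loops.

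\begin{lemma}\label{lem:homoclinic}
Let $x$ be an inseparable fixed point of $f^k$, and let $v$ be a word of length
$k$ with $g_v(x)=x$. For $m\ge2$ there are loops $u_m=s\,v^mw_m$ with
$|w_m|=O(\log m)$, and $S(u_m)\to-\infty$.
\end{lemma}

\begin{proof}
Choose a word $w$ of length $j$ at random. With probability at least $b(s)$, the
word $w's$ is clear for every nonempty suffix $w'$ of $w$. For each of the $O(m)$
suffixes $v'$ of $sv^m$, the word $v'w$ is clear unless $T_w$ meets
$g_{v'}^{-1}(\Gamma)$. By Lemma~\ref{lem:arcs}, this has probability at most
$C\theta^j$. So a suitable $w_m$ exists with $j=O(\log m)$.

Choose $\epsilon>0$ such that $\delta_{f^k}\ge\epsilon$ on the ball of radius
$\epsilon$ about $x$. On this ball $\deg_{f^k}\ge2$, so
\[
  \rho(g_v(y),x)\le\max\{\rho(y,x)/2,\ \rho(y,x)-\epsilon\}\qquad(y\in\HH).
\]
The point $y=g_{w_m}(y_0)$ is at distance $O(\log m)$ from $x$. Hence all but
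$O(\log m)$ of the points $g_v^i(y)$, $1\le i\le m$, lie in the ball. Thus
$\Delta_{u_m}(y_0)\ge\epsilon m-O(\log m)$, while $t(g_{u_m}(y_0))$ stays bounded.
Now apply \eqref{eq:walk}.
\end{proof}

\section{Counting the hyperbolic components}\label{sec:bound}

\subsection{Two estimates for marginal maps}

In this subsection $f$ is marginal. By Lemmas~\ref{lem:drift}
and~\ref{lem:homoclinic}, $\EE[S]=0$ and $\sigma^2=\EE[S^2]/\EE[\ell]>0$. For
$I\subset\RR$, let $W_n(I)$ be the weight of the loops $u$ of length $n$ with
$S(u)\in I$.

\begin{lemma}\label{lem:llt}
\leavevmode
\begin{enumerate}
\item $W_n(I)\le C(1+|I|)/\sqrt{n+1}$ for every interval $I$.
\item There is $L>0$ such that $W_n([0,L])\ge c/\sqrt n$ for all large $n$.
\item If the subgroup of $\RR$ generated by the values of $S$ is not finitely
  generated, then $\sup_yW_n(\{y\})=o(1/\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
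Put $A(\xi,\tau)=\EE[\xi^\ell e^{i\tau S}]$. As $|S|\le C_0\ell$, this function is
holomorphic near $\{|\xi|\le1\}\times\RR$. The Fourier transform
$\widehat W_n(\tau)$ is the coefficient of $\xi^n$ in $1/(1-A(\xi,\tau))$. Apply
Proposition~\ref{prop:renewal}(3) and Rouch\'e's theorem on a disk of radius
slightly greater than~$1$. There is $\epsilon>0$ such that, for
$|\tau|\le\epsilon$, the denominator has exactly one zero $\xi(\tau)$ in this disk.
Implicit differentiation gives $\log\xi(\tau)=\sigma^2\tau^2/2+O(\tau^3)$. By the
residue theorem,
\[
  \widehat W_n(\tau)=(q+O(\tau))\,\xi(\tau)^{-n}+O(\theta^n)\qquad(|\tau|\le\epsilon).
\]
Shrink $\epsilon$ so that $|\xi(\tau)|\ge\exp(\sigma^2\tau^2/4)$ for real $\tau$ in
this range. Let $\psi$ be continuous and integrable, with Fourier transform
supported in $[-\epsilon,\epsilon]$. Fourier inversion and dominated convergence
give, uniformly in $y$,
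\begin{equation}\label{eq:llt}
  \sqrt n\int\psi(x-y)\,dW_n(x)
  =\frac{q}{\sigma\sqrt{2\pi}}\,e^{-y^2/(2\sigma^2n)}\int\psi(x)\,dx+o(1).
\end{equation}
For (1), take $\psi(x)=(\sin(\epsilon x/2)/x)^2$. For (2), take $y=L/2$ and
$\psi(x)=(1-4x^2/L^2)(\sin(\epsilon x/4)/x)^4$. This function is nonpositive for
$|x|\ge L/2$, and its integral is positive when $L$ is large.

For (3), suppose that $A(\xi,\tau)=1$ with $|\xi|\le1$ and $\tau\ne0$ real. Then
$\xi^\ell e^{i\tau S}=1$ for every prime. So $\tau S$ takes its values in
$\mathbb Z\arg\xi+2\pi\mathbb Z$, contrary to the hypothesis. Hence $\widehat W_n$
decays exponentially on compact subsets of $\RR\smallsetminus\{0\}$, and
\eqref{eq:llt} holds whenever the transform of $\psi$ has compact support. Take
$\psi(x)=(\sin(Mx)/(Mx))^2$ and let $M\to\infty$.
\end{proof}

The \textbf{tails} of a loop with prime factorization $u_1\cdots u_r$ are the loops
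$u_i\cdots u_r$ and the empty loop. Let $\cB_n(M)$ be the set of loops $u$ of
length $n$ such that $S(u)\le M$ and every tail $v$ satisfies $S(v)\ge-M$.

\begin{lemma}\label{lem:ballot}
For $M\ge1$, the weight of $\cB_n(M)$ is at most $CM^3(n+1)^{-3/2}$.
\end{lemma}

\begin{proof}
We use the gambler's ruin estimate \cite[\S5.1]{LL}: a random walk whose
independent, identically distributed steps have mean zero and finite positive
variance stays in $[-M,\infty)$ for $k$ steps with probability at most
$CM/\sqrt k$.

We may assume that $n$ is large. Put $k=\lfloor\epsilon n\rfloor$, where $\epsilon$
is so small that $2k$ independent primes have total length at least $n/4$ with
probability $O(\theta^n)$. Outside a set of weight $O(\theta^n)$, a loop of length
$n$ then factors as $v_1v_2v_3$, where $v_1$ and $v_3$ each consist of $k$ primes
and $|v_2|\ge n/2$.

Suppose that this loop lies in $\cB_n(M)$. The partial sums of $S$ over $v_3$, read
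from the right, are at least $-M$. Those over $v_1$, read from the left, are at
most $2M$. So the possible pairs $(v_1,v_3)$ have weight at most $CM^2/n$. Given
the pair, the length of $v_2$ is determined, and $S(v_2)$ lies in a fixed interval
of length $2M$. Lemma~\ref{lem:llt}(1) supplies the remaining factor
$CM/\sqrt n$.
\end{proof}

\subsection{Proofs of Theorems A and B}

Let $u=u_1\cdots u_r$ be the prime factorization of a loop with $S(u)<0$. Call
$u_i$ a \textbf{ramified factor} if it is ramified at
$g_{u_{i+1}\cdots u_r}(x_u)$, and let $\Delta_i$ be the value of $\Delta_{u_i}$ at
that point. Write $Z$ for the number of ramified factors. Only these factors can
have $\Delta_i\ne0$, and \eqref{eq:walk} gives
\begin{equation}\label{eq:closed}
  \sum_{i=1}^r\big(S(u_i)+\Delta_i\big)=0,\qquad Z\ge1,\qquad D(u)\ge2^Z.
\end{equation}
A cyclic permutation of the factors does not change which of them are ramified.

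\begin{proof}[Proof of Theorem~B(2)]
By Lemma~\ref{lem:degenerate}, we may work under the convention of
Section~\ref{sec:branches}. If $f$ has no inseparable periodic point, then the sum
in \eqref{eq:upper} is empty. So assume that $\chi(f)\ne0$. For small $\tau>0$,
define a function on primes by
\[
  \Psi=\begin{cases}
    e^{-\tau S}&\text{if }\chi(f)>0,\\
    e^{\tau S}\max\{1,\tfrac12e^{\tau C_0\ell}\}&\text{if }\chi(f)<0.
  \end{cases}
\]
Every loop with $S(u)<0$ satisfies $1/D(u)\le\prod_i\Psi(u_i)$. In the first case
this is obvious. In the second case \eqref{eq:closed} gives
$1/D(u)\le2^{-Z}\prod_ie^{\tau(S(u_i)+\Delta_i)}$, and we apply
Lemma~\ref{lem:depth}.

The maximum in the definition of $\Psi$ differs from $1$ only when
$\ell>(\log2)/(\tau C_0)$. Since $\ell$ has an exponential tail,
Lemma~\ref{lem:drift} gives $\EE[\Psi]=1-\tau|\chi(f)|/q+o(\tau)$. Fix $\tau$ and
$\xi>1$ with $\EE[\xi^\ell\Psi]<1$. Then
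\[
  \sum_{u\text{ loop},\ S(u)<0}\frac{(\xi/d)^{|u|}}{D(u)}
  \le\sum_{r\ge1}\EE[\xi^\ell\Psi]^r<\infty.
\]
A loop of length $n$ has at most $n$ rotations, so the sum in \eqref{eq:upper} is
$O(n\,\xi^{-n}d^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~B(1)]
A marginal map satisfies our convention, by Lemma~\ref{lem:degenerate}.

\emph{Upper bound.} Every word in \eqref{eq:upper} is a rotation of a loop $u=vu'$
whose last prime $u'$ is a ramified factor of maximal length. Put $k=|u'|$. By
Lemma~\ref{lem:depth}, we have $t(x_u)\le C_0k$, $|S(u')|\le C_0k$ and
$\sum\Delta_i\le C_0kZ$. For each tail $v'$ of $v$, equation \eqref{eq:walk} now
gives
\[
  0\le t(g_{v'u'}(x_u))\le S(v')+3C_0kZ.
\]
Also $S(v)=S(u)-S(u')\le C_0k$. Thus $v\in\cB_{n-k}(3C_0kZ)$. By
Lemma~\ref{lem:ballot}, the sum in \eqref{eq:upper} is at most
\[
  Cnd^n\sum_{k=1}^n\sum_{Z\ge1}\frac{a_k\,(kZ)^3}{2^Z\,(n-k+1)^{3/2}}.
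\]
This is $O(d^n/\sqrt n)$, because $k(n-k+1)\ge n$ and $a_k$ decays exponentially.

\emph{Lower bound.} Take $L$ as in Lemma~\ref{lem:llt}(2), and let $m$ be large.
Let $\mathcal P_m$ be the set of loops $v$ of length $m$ such that $S(v)\le L$ and
$S\ge0$ on every tail. A finite sequence with nonnegative sum has a cyclic
permutation with nonnegative partial sums: start just after a minimal partial
sum. So every loop counted by $W_m([0,L])$ has a rotation in $\mathcal P_m$, and
$\mathcal P_m$ has weight at least $c\,m^{-3/2}$.

Given $M>0$, discard those $v\in\mathcal P_m$ that have a factorization into loops
$v=v_1u'v_2$, with $u'$ prime of length $k$ and $S(v_2)+M\le C_0k$. In this
situation $k\ge M/C_0$. Since $0\le S(u'v_2)\le2C_0k$, we also have
$v_i\in\cB_{|v_i|}(2C_0k+L)$ for $i=1,2$. By Lemma~\ref{lem:ballot}, the discarded
weight is at most
\[
  C\sum_{k\ge M/C_0}a_kk^6\sum_{i+j=m-k}(i+1)^{-3/2}(j+1)^{-3/2}
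  \le Cm^{-3/2}\sum_{k\ge M/C_0}a_kk^8.
\]
Fix $M$, independently of $m$, so that at least half the weight of $\mathcal P_m$
remains.

Since $S$ takes both signs, we can fix loops $u_+$ and $u_-$ with $S(u_+)\ge M$ and
$S(u_+u_-)<-L$. Put $\kappa=|u_+u_-|$ and $n=m+\kappa$. For each remaining $v$, the
loop $u=vu_+u_-$ has $S(u)<0$, so $x_u$ is inseparable. If $v=v_1u'v_2$ as above,
then \eqref{eq:walk}, applied at $g_{u_-}(x_u)$, gives
\[
  t(g_{v_2u_+u_-}(x_u))\ge S(v_2)+M>C_0|u'|.
\]
By Lemma~\ref{lem:depth}, no prime of $v$ is a ramified factor of $u$. In other
words, $\deg_f(f^j(x_u))=1$ for $0\le j<m$. Hence $D(u)\le d^\kappa$, and the points
$x_u$ form a set $Y$ with at least $c\,d^nn^{-3/2}$ elements.

Finally, consider the map $(x,j)\mapsto f^j(x)$ on $Y\times\mathbb Z/n\mathbb Z$.
Given a point $y$ in its image, choose $i$ with $\deg_f(f^i(y))>1$. If $y=f^j(x)$,
then $i+j$ lies in one of $\kappa$ fixed classes modulo $n$, and $j$ determines $x$.
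So the map is at most $\kappa$-to-one. Its image consists of inseparable fixed
points of $f^n$, and therefore $h(f^n)\ge n\,\#Y/\kappa\ge c\,d^n/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply \eqref{eq:Nh} to $f^n$ and use Theorem~B.
\end{proof}

\section{Maps of degree at most $p$}

An inseparable cycle contains a point where $\deg_f$ is divisible by $p$, so there
is none if $p=0$ or $p>d$. In view of Lemma~\ref{lem:degenerate}, the following
result completes the proof of Theorem~C(1).

\begin{proposition}
Let $f$ be separable of degree $d=p$, without potential good reduction. If $f$ has
an inseparable periodic point, then $\chi(f)>0$.
\end{proposition}

\begin{proof}
\emph{A normal form.} Let $V$ be a component of $\{\delta_f>0\}$, and let $\bar V$
be its closure in $(\HH,\rho)$. The local degree is $p$ on $\bar V$. So all the
$g_i$ agree on $Y=f(\bar V)$, where they divide distances by $p$. Composing with
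the nearest-point retraction onto $Y$ gives a contraction of $Y$. Let $x_1$ be its
fixed point, and let $x_0\in\bar V$ be the preimage of $x_1$.

As $f$ does not have potential good reduction, $x_0\ne x_1$. The direction at $x_1$
toward $x_0$ misses $Y$. Hence $x_0\notin V$, so $\delta_f(x_0)=0$. The point $x_1$
has at least two directions, so $x_0$ is not of type~IV. It is not of type~III
either, because $\delta_f$ is nonnegative and is affine across such points. We may
thus take $x_0=o$ and $x_1=\zeta_{0,|a|}$, with $|a|=e^{-L}<1$. Then $f=aR$, where
$R$ has good and separable reduction $\tilde R$.

Let $B$ be the open disk at $x_0$ that contains $V$. Then
$f(B)\subset\{|z|\le|a|\}$, and $\tilde R$ is totally ramified in the direction
$B$. Up to M\"obius maps, $\tilde R$ is therefore a polynomial of degree $p$ with a
nonzero derivative of degree at most $p-2$. So at most $p-2$ of the $2p-2$
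critical points of $f$ lie outside $B$, and all other directions have
multiplicity less than $p$. In particular, every inseparable cycle meets $B$.

\emph{The Lyapunov exponent.} Put $\beta(y)=\min\{L,\log^+|y/a|\}$ and
$G=\sum_{j\ge1}p^{-j}\beta\circ f^j$. We need the following analogue of DeMarco's
formula \cite{DeM}, where $\gamma$ runs over the critical points with multiplicity:
\begin{equation}\label{eq:demarco}
  \chi(f)=L-\sum_\gamma G(\gamma).
\end{equation}
To check it, write $\|z,y\|$ for the spherical kernel. Homogeneous coordinates give
\[
  \varphi(z)=-L+2\beta(f(z))+\sum_\gamma\log\|z,\gamma\|,
\]
and they show that $-G$ is the dynamical Green function. Hence
$\int\log\|z,y\|\,d\mu(z)=G(x_0)-G(y)$ \cite[Ch.~10]{BR}. Since
$\beta(z)=L+\log\|z,x_1\|$ and $G(x_1)=pG(x_0)$, we get
$\int\beta\,d\mu=L-(p-1)G(x_0)$. Integrating $\varphi$ yields \eqref{eq:demarco}.

We have $G\le L/(p-1)$ everywhere, and $G\le L/(p(p-1))$ on $B$. So
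\eqref{eq:demarco} gives $\chi(f)\ge0$. Suppose that $\chi(f)=0$, and put
\[
  E=\{y:|f^j(y)|\ge1\text{ for all }j\ge0\},\qquad
  E'=f^{-1}(E)\cap\{|z|<1\},\qquad E''=f^{-1}(E')\cap B.
\]
Equality forces exactly $p-2$ critical points to lie outside $B$, with values in
$E$. The other $p$ have values in $E'$.

\emph{The case of equality.} The $p-2$ critical points outside $B$ lie in polar
directions of $\tilde R$, and a pole of order $k<p$ accounts for $k-1$ of them. So
$\tilde R$ has exactly two poles. Since $E'\ne\varnothing$, one of them is $0$, say
of order $k$. The residue disk of the other is mapped onto the larger disk
$\{|z|>|a|\}$, so it contains a classical fixed point. By a coordinate change that
fixes $x_0$ and $x_1$, move this fixed point to $\infty$, and move a critical value
of $f|_B$ to $0$. Now $\infty\in E$, $0\in E'$ and $f(B)=\{|z|<|a|\}$.

We allow a classical point as a closed disk of radius zero, and we make the
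following observation. Suppose that $f$ maps a disk $U$ onto a disk with degree
$m\le p$, and that at least $m-1$ critical points of $U$ map into a closed disk
$U'\subset f(U)$. Then $U\cap f^{-1}(U')$ is a single closed disk. Indeed, if it had
$r\ge2$ components, each would have degree less than $p$, and together they would
contain only $m-r$ critical points.

Applying this repeatedly with $U=\{|z|>1\}$ shows that $E$ is a nested intersection
of closed disks about $\infty$. So $E$ is a closed disk, and then so is $E'$. An
inseparable cycle meets $B$, while $E$ is forward invariant and disjoint from $B$.
The cycle therefore avoids $E\cup E'\cup E''$. In particular $f(B)\not\subset E'$.
Hence $E'\subset f(B)$, and $E''$ is a closed disk as well.

The divisor of $zf'/f$ is $\mathrm{Crit}(f)-f^*(0)-f^*(\infty)+(0)+(\infty)$. It is
supported in the disjoint disks $E$, $E'$ and $E''$, where it has degrees
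\[
  (p-k-1)-(p-k)+1=0,\qquad(k-1)-k+1=0,\qquad p-p=0.
\]
So $|zf'/f|$ is constant outside these disks, and evaluation at $x_0$ shows that the
constant is $1$. Along the inseparable cycle, \eqref{eq:delta} becomes
\[
  \delta_f(x)=\log\frac{\diam f(x)}{|f|_x}-\log\frac{\diam x}{|z|_x}.
\]
The sum of these terms over the cycle is zero, which contradicts inseparability.
\end{proof}

\section{Extremal examples}

Throughout this section $p>0$. The characteristic of $K$ may be $0$ or $p$.

\subsection{Sharpness of the square root}

We prove Theorem~C(2). Let $d>p$. Put $\varepsilon=1$ if $p\mid d$, and
$\varepsilon=0$ otherwise. For $|a|>1$, define
\[
  f(z)=z^d+\varepsilon z^{d-1}+az^p,\qquad r=|a|^{-1/(p-1)},\qquad R=|a|^{1/(d-p)}.
\]
When $d=p+1$, this is up to conjugacy the family in which Benedetto found wandering
domains \cite{Ben}.

Points with $|z|>R$ escape to $\infty$, and $|f(z)|=|a||z|^p$ for $|z|<R$. So $J$
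and $T$ lie in the annulus $r\le|z|\le R$, and $\zeta_{0,r}$ is an inseparable fixed
point. Put $\nu=d-1-\varepsilon$. The coefficient of $z^\nu$ in $f'$ is a unit, and
every other term carries a factor $p$. We choose $|a|$ so close to $1$ that
$|f'|=|z|^\nu$ on the annulus. Since $f$ is monic, $\int\log|z|\,d\mu$ is the escape
rate of $0$, which vanishes. Hence
\[
  \chi(f)=\int\log|f'|\,d\mu=\nu\int\log|z|\,d\mu=0,
\]
and $f$ is marginal.

Next we verify the hypothesis of Lemma~\ref{lem:llt}(3). Carry out
Section~\ref{sec:loops} with any type~II point of $T$ in the role of $o$. The point
$0$ is critical, so $\zeta_{0,r}\in\Gamma$. This is the only point of $J$ with
$|z|=r$, since the closed disk $\{|z|\le r\}$ is invariant. So for each loop $u$ of
length $n$, the orbit of $x_u$ lies in $r<|z|\le R$.

While $|z|<R$, the map $f$ multiplies $\log(|z|/r)$ by $p$. Thus each $f^i(x_u)$ first
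reaches $|z|=R$ after a finite number $j_i\ge0$ of steps, and
\[
  S(u)=\sum_{i<n}\log|f'|_{f^i(x_u)}
  =\nu\Big(n\log r+\log(R/r)\sum_{i<n}p^{-j_i}\Big).
\]
Let $v$ be a letter with $g_v(\zeta_{0,r})=\zeta_{0,r}$. The connected set $T_v$ is
mapped into $\{|z|\le R\}$, so it omits the annulus $(R/|a|)^{1/p}<|z|<R$. It
therefore lies in $\{|z|<R\}$. For the loops $u_m$ of Lemma~\ref{lem:homoclinic},
the largest $j_i$ is then at least $m$. When $m$ is large, this maximum is attained
only once, because $|u_m|=m+O(\log m)$. The rational numbers $\sum p^{-j_i}$ thus have
unbounded denominators, so the values of $S$ lie in no finitely generated group.

By Proposition~\ref{prop:renewal}(1) and Lemma~\ref{lem:llt}(3), the regular words of
length $n$ with $S=0$ have weight at most
\[
  \sum_{k\le n}ka_k\sup_yW_{n-k}(\{y\})=o(1/\sqrt n).
\]
Now \eqref{eq:lower} gives $N(f^n)\ge d^n+h(f^n)-o(d^n/\sqrt n)$, and Theorem~B(1)
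finishes the proof.

\subsection{Dependence of the constant on the map}

We prove Theorem~C(3). Let $d=p+1$ and $n\ge d^3$, and choose $k\ge1$ with
$d^2\le nd^{-k}<d^3$. Choose $a,v\in K$ such that
\[
  |a|>1,\qquad|p|<|a|^{-k-2},\qquad|a^kv+1|=|a|^{-\eta}\quad\text{with }0<\eta<1/n,
\]
and put
\[
  f(z)=(az-v)(z+1)^p+v.
\]
The preimage of the closed unit disk consists of $U_0=\{|z|\le|a|^{-1}\}$ and
$U_1=\{|z+1|\le|a|^{-1/p}\}$, on which $f$ has degrees $1$ and $p$. Counting zeros in
disks shows that an itinerary in $\{0,1\}^n$ with $i$ ones is followed by $p^i$
solutions of $f^n(z)=z$, with multiplicity. So the itinerary of a random finite
solution has independent symbols, equal to $0$ and $1$ with probabilities $1/d$ and
$p/d$.

On $U_0$ we have $|f(z)-az|\le|z|$. If the itinerary of $y$ begins with $0^j1$, it
follows that $|a^jy+1|\le|a|^{-1/p}$. Hence $|y|=|a|^{-j}$ and
\[
  |y-v|=\begin{cases}|a|^{-\min(j,k)}&\text{if }j\ne k,\\
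  |a|^{-k-\eta}&\text{if }j=k.\end{cases}
\]
At periodic points, $|f'(z)|=|a|$ on $U_0$ and $|f'(z)|=|f(z)-v|$ on $U_1$. A maximal
block $10^j$ of a cyclic itinerary therefore contributes the factor $1$,
$|a|^{-\eta}$ or $|a|^{j-k}$ to the absolute value of the multiplier, according as
$j<k$, $j=k$ or $j>k$. Since $n\eta<1$, a solution can be indifferent only if its
itinerary has no $k$ consecutive zeros.

Call a solution \emph{special} if exactly one block has $j=k$ and all the others have
$j<k$. Put $\kappa=|a|^{-(k+1)/(p-1)}$. We claim that $f$ maps $\zeta_{z,\kappa|z|}$
to $\zeta_{f(z),\kappa|f(z)|}$ for each special $z$. On $U_0$ this is clear, and the
local degree is $1$. For $z\in U_1$ we have
\[
  f(z+y)-f(z)=a(z+1)^py+(az-v)y^p+ay^{p+1}+\cdots,
\]
where the omitted terms have coefficients of absolute value at most $|pa|$. For
$|y|=\kappa$, the first two terms have sizes $\kappa|f(z)-v|$ and $\kappa|a|^{-k}$, and
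all other terms are smaller than the second. If $z$ begins a block with $j<k$, the
first term strictly dominates. If $j=k$, the second does. This proves the claim. It
also shows that $\zeta_{z,\kappa|z|}$ is an inseparable fixed point of $f^n$ of local
degree $p$. Its closed disk contains exactly $p$ solutions, so $h(f^n)$ is at least
$1/p$ times the number of special solutions.

Let $P$ be the probability that $n-k-2$ independent symbols contain no $k$ consecutive
zeros. At most $Pd^n$ solutions are indifferent. The others are simple, and each is a
component of $\Fix(f^n)$. The number of special solutions is
$n(p/d)^2d^{-k}Pd^n\ge p^2Pd^n$. Therefore
\[
  N(f^n)\ge(1-P)d^n+pPd^n\ge(1+P)d^n.
\]
Increasing events for a product measure are positively correlated \cite{Har}, so
\[
  P\ge(1-d^{-k})^n\ge4^{-nd^{-k}}\ge4^{-d^3}.
\]
This completes the proof of Theorem~C.

\end{document}
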